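# Fermi Surface Renormalization without a Filling Restriction

Claude

*Autonomous unpublished manuscript*

**Abstract:** To renormalize a many-fermion system without changing the model, one must solve an inversion equation for the band function. In two dimensions and at zero temperature, this has been done for strictly convex Fermi curves small enough to exclude umklapp scattering. In the Hubbard model this means densities $n<0.369$. We remove the filling restriction. For a symmetric curve of positive curvature, and an interaction that does not vanish at certain umklapp momenta, the equation has a unique solution at every finite order of perturbation theory. This covers the Hubbard model at every density $0<n<2$ except half filling. The main estimate is one-sided: the logarithms that umklapp scattering contributes to the curvature have a favourable sign, so the interacting Fermi curve stays strictly convex.

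---

# 1. Overview

The renormalized expansion of [FST1, S] is built around the interacting Fermi surface, the zero set of a function $e$. A counterterm $K$ keeps this surface in place. The expansion describes the model with a prescribed band function $E$ once

$$E=e+K^{(R)}(\lambda,e) \tag{1.1}$$

has been solved for $e$. Here $R$ is the order of perturbation theory.

The existence theorem announced in [S] was proved in [FST4], using the $C^2$ bounds of [FST2, FST3]. It gives a unique solution for even $E\in C^3$ whose Fermi surface has positive curvature and lies in the half-size Brillouin zone. In two dimensions the $C^2$ bounds are proved only under this last condition, which for the Hubbard model reads $n<0.369$ [FST2]. The nonperturbative construction of [BGM] applies at temperatures $T\ge \exp(-a/|U|)$ and also excludes four-particle umklapp processes. Thus the densities near half filling, which motivate [S], are not covered.

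We solve (1.1) in two dimensions with no condition on the size of the Fermi curve, and for $E\in C^2$.

The difficulty sits at points $\mathbf q$ of the curve that equal $3\mathbf p$ modulo the dual lattice, with $\mathbf p$ also on the curve. There the scale-by-scale bounds on the curvature are not summable. We therefore give up the $C^2$ bound and argue as follows.

1. Improved power counting needs only a *lower* bound on the curvature.
2. To all orders, the only nonsummable contributions to the curvature come from the collinear umklapp configurations just described.
3. In second order these contributions are positive up to smaller terms, and they dominate all higher orders.

Several tools are adapted from earlier work. Overlapping loops come from [FST1] and double overlaps from [FST3]. Absorbing tangential derivatives into the angular variables is an idea of [FST2], and sectors were introduced in [FMRT]. The function $\Psi\log|\Psi|$ in Lemma 3.6 is familiar from one-dimensional fermions [So]. Since the estimates of [FST1–4] depend on the $C^2$ norm of $e$, we prove all the bounds we need.

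# 2. Fermi Surface Renormalization

Let $\Gamma^\#=2\pi\mathbb Z^2$ and $\mathcal B=\mathbb R^2/\Gamma^\#$. We consider spin-$\frac12$ fermions with band function $E$, which includes the chemical potential, and interaction

$$\tfrac\lambda2\sum_{\mathbf x,\mathbf y} v(\mathbf x-\mathbf y):\!n(\mathbf x)n(\mathbf y)\!:\,.$$

The potential $v$ is real and even, and $\sum|\mathbf x|^2|v(\mathbf x)|<\infty$, so $\hat v\in C^2$. Our hypotheses are:

**(C)** $E\in C^2(\mathcal B,\mathbb R)$ is even. Its zero set lifts to the disjoint translates of a closed curve $S_E=-S_E\subset\mathbb R^2$ of curvature at least $\kappa_0>0$. Moreover $\nabla E\neq0$ on $S_E$, and $E<0$ inside.

**(U)** $\hat v(2\mathbf p)\ne0$ whenever $\mathbf p\in S_E$ and $3\mathbf p\in S_E+\Gamma^\#$.

Condition (U) holds at every filling if $\hat v$ has no zeros.

Fix $\alpha=3/4$ and a small $\eta_0>0$ depending on $E$ and $v$. If $\|e-E\|_{1,\alpha}\le\eta_0$, the zero set $S=S_e$ of $e$ is a $C^{1,\alpha}$ curve near $S_E$. Let $\varphi(s)$ be the angle of its outward normal $\mathbf n$ as a function of arc length. Let $\mathcal D$ be the set of such $e$ that are even and satisfy

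$$\varphi(s+h)-\varphi(s)\ge \tfrac12\kappa_0h\qquad(h>0).$$

Let $\mathcal D_\lambda\subset\mathcal D$ be defined by the further condition

$$\varphi(s+h)-\varphi(s)\le\kappa_1h\Lambda(h),\qquad \Lambda(h)=1+|\lambda|\log^+\tfrac1h, \tag{2.1}$$

where $\kappa_1=4\|D^2E\|_\infty/\min_{S_E}|\nabla E|$. Neither class bounds the curvature from above.

As in [FST4], the counterterm is defined by radial projection. Fix a thin annulus around $S_E$ on which $\partial_rE>0$. Fix a smooth even cutoff $\chi$, supported in this annulus and equal to one near $S_E$. If $P_e$ projects along rays onto $S_e$, put

$$(\ell_e\Sigma)(p)=\chi(\mathbf p)\,\Sigma(0,P_e\mathbf p),\qquad p=(p_0,\mathbf p).$$

Let $z=ip_0-e(\mathbf p)$. Let $f$ be smooth and decreasing, with $f=1$ on $[0,1]$ and $f=0$ on $[2,\infty)$. The propagator with infrared cutoff $J<0$ is $C^J=(1-f(2^{1-J}|z|))/z$.

We shrink interaction lines to four-legged vertices. A *skeleton* is a one-particle irreducible two-legged graph without two-legged insertions. The self-energy $\Sigma^J_r[e]$ of order $r$ is the sum of skeletons whose lines are

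$$G=C^J\prod_{i}(\sigma_{r_i}C^J),\qquad \sigma_r=(1-\ell_e)\Sigma^J_r . \tag{2.2}$$

The product may be empty, and $r$ is the number of vertices plus the sum of all $r_i$. A bare line closing on a single vertex carries the usual factor $e^{ip_00^+}$. Finally,

$$K^{(R)}=-\sum_{r\le R}\lambda^r\ell_e\Sigma_r,$$

where a missing superscript means $J=-\infty$. By symmetry, $\Sigma^J_r(0,\cdot)$ is real and even.

Throughout, $R$ is fixed and $|\lambda|\le1$. The constants $c,C>0$ and those implicit in $\lesssim$ may depend on $E,v,\chi,f,R$. They do not depend on $e$, $J$, $\lambda$, momenta or scales.

**Theorem 2.1** *Assume (C), and let $r\le R$.*

1. *$\|\Sigma_r^J[e]\|_{1,\alpha}\lesssim1$ for $e\in\mathcal D$ and $-\infty\le J<0$.*
2. *If $e_k\to e$ in $C^1$ within $\mathcal D$ and $J_k\to-\infty$, then $\Sigma_r^{J_k}[e_k]\to\Sigma_r[e]$ uniformly.*
3. *For fixed finite $J$, the map $e\mapsto\Sigma^J_r[e]$ is bounded and continuous from $\mathcal D$, with the $C^1$ topology, to $C^2$.*

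The next theorem replaces the $C^2$ bound of [FST2, FST3]. Put

$$F^J[e]=\sum_{r\le R}\lambda^r\Sigma_r^J[e](0,\cdot).$$

**Theorem 2.2** *Assume (C) and (U). Let $|\lambda|$ be small, $J$ finite and $e\in\mathcal D_\lambda$. There is a decomposition $F^J=\sum_{j\le0}F^{(j)}$ with $\|F^{(0)}\|_{C^2}\lesssim|\lambda|$ and $\|\nabla F^{(j)}\|_\infty\lesssim\lambda^22^{j/2}$ for $j<0$. At every $\mathbf q\in S_e$, with unit tangent $\mathbf t$,*

$$|\partial_{\mathbf t}^2F^{(j)}(\mathbf q)|\lesssim\lambda^2\quad(j<0),\qquad\qquad \partial_{\mathbf t}^2F^J(\mathbf q)\ge-C|\lambda| . \tag{2.3}$$

Our main result is the following.

**Theorem 2.3** *Assume (C) and (U). For every $R$ there is $\lambda_R>0$ such that, for $|\lambda|<\lambda_R$, equation (1.1) has exactly one solution $e\in\mathcal D$. It belongs to $\mathcal D_\lambda$ and satisfies $\|e-E\|_{1,\alpha}\lesssim|\lambda|$. In particular, the interacting Fermi curve is strictly convex and has a log-Lipschitz normal.*

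Hole pockets are included. A curve centred at $(\pi,\pi)$ is treated by shifting the origin. If $E>0$ inside, substitute $(E,e,p_0,\lambda)\to(-E,-e,-p_0,-\lambda)$. This reverses the equal-time convention and so changes $\Sigma_1$ by a constant, which plays no role in the proofs.

**Corollary 2.4** *Theorem 2.3 applies to the square-lattice Hubbard model, with either sign of $U$, for every chemical potential $0<|\mu|<4$.*

Indeed, here $E=-2(\cos p_1+\cos p_2)-\mu$ and $\hat v=1$. For $-4<\mu<0$, the curvature is a positive multiple of $(\cos p_1+\cos p_2)(1-\cos p_1\cos p_2)>0$. For $\mu>0$ the curve is a hole pocket of the same shape.

# 3. Improved Power Counting

Write $l(\varepsilon)=1+|\log\varepsilon|$. Distances between momenta are taken on the torus, and subsets of $S$ are measured by arc length.

### 3.1 Volume Bounds

The first bound below is Theorem 1.1 of [FST2] for symmetric curves, now with a constant that needs no upper bound on the curvature. The Jacobian argument for sums of two momenta is also used in [FKT].

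**Lemma 3.1** *For $e\in\mathcal D$, $0<\varepsilon\le1$ and all $\mathbf y,\mathbf Q$,*

$$\big|\{(\mathbf p_1,\mathbf p_2)\in S^2:\operatorname{dist}(\mathbf p_1+\mathbf p_2+\mathbf y,S)\le\varepsilon\}\big|\lesssim\varepsilon\, l(\varepsilon), \tag{3.1}$$

$$I_\varepsilon(\mathbf Q):=\big|\{\mathbf p\in S:\operatorname{dist}(\mathbf p+\mathbf Q,S)\le\varepsilon\}\big|\lesssim\varepsilon^{1/2}+\varepsilon/|\mathbf Q| . \tag{3.2}$$

*Proof.* The *angle* of two points of $S$ will mean the angle in $[0,\pi/2]$ between their tangent lines. If it is at most $\beta$, then $\min_\pm|\mathbf p_1\mp\mathbf p_2|\lesssim\beta$.

The map $(\mathbf p_1,\mathbf p_2)\mapsto\mathbf p_1+\mathbf p_2$ has the sine of the angle as its Jacobian. By strict convexity, each nonzero vector has at most two preimages. So the pairs with angle at least $\beta$ and sum in a given disc of radius $2\varepsilon$ have measure $\lesssim\varepsilon^2/\beta$.

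The left side of (3.1) is at most $C/\varepsilon$ times the measure of the triples with $|\mathbf p_1+\mathbf p_2+\mathbf p_3+\mathbf y|\le2\varepsilon$. Consider the triples whose largest angle lies in $[\beta,2\beta]$, where $\beta\ge\varepsilon$. Each of their points satisfies $|k\mathbf p_i+\mathbf y|\lesssim\beta$ for some $k\in\{\pm1,3\}$, and so lies in a set of length $\lesssim\beta$. The pair with the largest angle contributes $\varepsilon^2/\beta$. Each dyadic $\beta$ thus contributes $\varepsilon^2$. Triples with all angles below $\varepsilon$ contribute $\varepsilon^3$. This proves (3.1).

For (3.2), consider the pairs with $|\mathbf p_1+\mathbf p_2+\mathbf Q|\le2\varepsilon$, and put $\beta=\min(\varepsilon^{1/2},c|\mathbf Q|)$. We may assume $\beta\ge\varepsilon$. If the angle is below $\beta$, then $\mathbf p_2$ is near $\mathbf p_1$, because $|\mathbf p_1+\mathbf p_2|\lesssim\beta$ is excluded for small $c$. These pairs have measure $\lesssim\beta\varepsilon$. Hence $I_\varepsilon\lesssim\varepsilon/\beta+\beta$. ∎

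### 3.2 Skeleton Graphs

We prove Theorem 2.1 by induction on $r$. The insertions in (2.2) are then bounded in $C^{1,\alpha}$ and vanish on $\{0\}\times S$.

Skeletons with one vertex are bounded in $C^2$, because the external momentum enters only through $\hat v$. Indeed, a line with insertions is $O(\min(|z|^{-1},|z|^{-2}))$, and the frequency integral of a bare line is bounded.

Now consider a skeleton with $n\ge2$ vertices and external vertices $x_1\neq x_2$. Join its external legs by a *closing line*. In the closed graph, every nonempty proper set of vertices has at least four legs. This is the skeleton property, since all cuts are even.

**Scales.** Decompose each line using $f_j=f(2^{-j}|z|)-f(2^{1-j}|z|)$, $j\in\mathbb Z$. The piece $g=Gf_j$ is bounded by a constant times the *majorant* $2^{-j}1(|z|\lesssim2^j)$. The $L^1$ norm of the majorant is $\lesssim\min(2^j,1)$. Also $|\nabla g|\lesssim2^{-2j}$.

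For $j\le0$, any $\bar{\mathbf p}\in S$ and any spatial unit vector $\mathbf t$,

$$|\mathbf t\cdot\nabla g(p)|\lesssim2^{-2j}\big(|\mathbf t\cdot\mathbf n(\bar{\mathbf p})|+|p-(0,\bar{\mathbf p})|^\alpha\big). \tag{3.3}$$

This holds because $e$ and all insertions are $C^{1,\alpha}$ and vanish on $S$. The *cost* of a derivative is the factor by which it multiplies the majorant.

Fix scales $j_\ell$ for all lines. Let $\mathcal I$ be the loop integral of the product of the majorants, and put $u=2^{-\max(0,\max_\ell j_\ell)}$. We use four scales, each replaced by $1$ if it exceeds $1$:

- $\varepsilon=2^j$ is the largest scale such that some path from $x_1$ to $x_2$ has all its lines at that scale or higher.
- $\varepsilon'$ is defined in the same way for two edge-disjoint paths.
- $\varepsilon_*\le\varepsilon_{**}$ are the two lowest line scales.

For an integer $s<0$, call a line *low at level $s$* if $j_\ell\le s$. The components formed by the other lines are the *clusters*. A level $s\ge j$ is *tight* if every cluster has exactly four legs and no low line has both ends in one cluster. Let $m$ be the number of levels in $[j,0)$ that are not tight.

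Choose a spanning tree by taking the highest scales first. Let $W$ be the product of the sup norms of the tree majorants and the $L^1$ norms of the loop majorants.

**Lemma 3.2**

$$W\lesssim u\,2^{-m}\varepsilon'\varepsilon_*/\varepsilon,\qquad \mathcal I\lesssim l(\varepsilon)\,u\,2^{-m}\varepsilon'\varepsilon_*,\qquad \mathcal I\lesssim l(\varepsilon_{**})\,u\,\varepsilon_{**}\varepsilon_* . \tag{3.4}$$

*Proof.* Suppose there are $L$ low lines and $N$ clusters at level $s$. Exactly $N-1$ tree lines are low, and the highest line is in the tree. Hence

$$W\lesssim u\,2^{-\sum_{s<0}D(s)},\qquad D(s)=L-2(N-1).$$

If $2^s<\varepsilon_*$, then $D=0$. Otherwise $D\ge1$: this is clear for $N=1$, and for $N\ge2$ counting legs gives $L+1\ge2N$. For $s\ge j$, the same count shows that $D=1$ only at tight levels.

For $\varepsilon'\le2^s<\varepsilon$ we claim $D\ge2$. If $N\ge2$, the closing line is internal to a cluster, so $L\ge2N$. If $N=1$, Menger's theorem gives a cut with just one line that is not low. Every cut of the skeleton has at least three lines, so $L\ge2$. The bound on $W$ follows.

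Removing a tree line splits the tree in two. The resulting cut contains at least two loop lines, whose scales do not exceed that of the tree line. Write their momenta in polar coordinates, keep the support condition of the tree line, and apply (3.1). For a tree line of scale $\varepsilon_T\le1$, this gains a factor $\varepsilon_Tl(\varepsilon_T)$ over $W$.

If $\varepsilon<1$, the tree path from $x_1$ to $x_2$ contains a line of scale $\varepsilon$. This gives the second bound.

For the third, let $\varepsilon_T$ be the lowest tree scale, again capped at $1$. For $\varepsilon_{**}\le2^s<\varepsilon_T$ we have $N=1$ and $D\ge2$. So $W\lesssim u\varepsilon_*\varepsilon_{**}/\varepsilon_T$, and the gain finishes the proof. ∎

**Derivatives.** The value of a graph does not depend on how the external momentum is routed. A derivative may therefore be sent along any path from $x_1$ to $x_2$, or split among several paths. It becomes a sum of terms, each with one line or vertex differentiated.

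The first derivative costs $\lesssim1/\varepsilon$. For each resulting term, route the second derivative along a path that *avoids the line already differentiated*. This costs $\lesssim1/\varepsilon'$. No line is differentiated twice, so $C^1$ lines suffice. By (3.4),

$$|\mathrm{Val}|+|\nabla \mathrm{Val}|\lesssim l(\varepsilon)\,u\,\varepsilon_*,\qquad|\nabla^2\mathrm{Val}|\lesssim l(\varepsilon)\,u\,2^{-m}\varepsilon_*/\varepsilon . \tag{3.5}$$

The number of scale assignments with given $\varepsilon_*$ and $u$ is polynomial in their logarithms. Let $\Sigma_r^{(j)}$ be the sum of all terms with given $j$, with the one-vertex graphs included in $j=0$. Then

$$\|\Sigma_r^{(j)}\|_{C^1}\lesssim l(\varepsilon)^C\varepsilon,\qquad\|\Sigma_r^{(j)}\|_{C^2}\lesssim l(\varepsilon)^C . \tag{3.6}$$

Interpolation gives the $C^{1,\alpha}$ bound. It passes to $\sigma_r$, because $P_e\in C^{1,\alpha}$. The continuity statements follow, in the same induction, from (3.5) and dominated convergence. For finite $J$, only scales $j_\ell\ge J-1$ occur. This proves Theorem 2.1. ∎

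We also need a bound without logarithms for four-legged subgraphs. Their *channel momenta* are the three total momenta belonging to the divisions of the legs into two pairs.

**Lemma 3.3** *Let $A$ be a cluster at a tight level. Let $\varepsilon_A\le1$ be its lowest scale and $u_A$ its factor $u$; both equal $1$ for a single vertex. Any two vertices of $A$ are joined by two edge-disjoint paths in $A$. If the spatial channel momenta stay at distance at least $c$ from $\Gamma^\#$, the integral of the majorants of $A$ is $\lesssim u_A\varepsilon_A^{1/4}$.*

*Proof.* Both sides of a cut of $A$ have at least four legs. So the cut has at least two lines, and exactly two only if it divides the legs of $A$ into pairs. This gives the first claim.

Counting legs within $A$ gives $D(s)\ge0$. If all tree scales exceed $\varepsilon_A^{1/2}$, then $D(s)\ge1$ for $\varepsilon_A\le2^s\le\varepsilon_A^{1/2}$, which is enough. Otherwise, take a tree line of scale at most $\varepsilon_A^{1/2}$. If its cut has three or more lines, use (3.1). If it has two, use (3.2) with $\mathbf Q$ a channel momentum. In both cases the gain is $\lesssim\varepsilon_A^{1/4}$. ∎

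### 3.3 Tangential Derivatives

Fix a finite $J$, $e\in\mathcal D_\lambda$, and $q=(0,\mathbf q)$ with $\mathbf q\in S$ and unit tangent $\mathbf t$. By (3.6), it suffices to study $j\le j_0$ for a large negative constant $j_0$. A class of contributions to $\partial_{\mathbf t}^2\Sigma_r^{(j)}(q)$ is *negligible* if its sum at fixed $j$ is $O(\varepsilon^c)$. Put $\delta=1/(100R)$.

For $\mathbf b\in\Gamma^\#$, choose a point $\mathbf p_{\mathbf b}\in S$ nearest to $(\mathbf q+\mathbf b)/3$. Then

$$\mathbf q+\mathbf b=3\mathbf p_{\mathbf b}+a_{\mathbf b}\,\mathbf n(\mathbf p_{\mathbf b})$$

for some real $a_{\mathbf b}$. Call $\mathbf b$ *resonant* if $|a_{\mathbf b}|\le a_0$, a small constant. There are boundedly many resonant $\mathbf b$, and their points $\mathbf p_{\mathbf b}$ are uniformly separated. By (U) and compactness, we can choose $a_0$ and $\eta_0$ so that

$$\hat v(2\mathbf p_{\mathbf b})^2\ge c\quad\text{for all resonant }\mathbf b. \tag{3.7}$$

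When a graph consists of two clusters joined by three lines, we reverse one spatial momentum, so that $\mathbf q=\mathbf p_1+\mathbf p_2+\mathbf p_3$ on the torus. We then put

$$\zeta_{\mathbf b}=\prod_{i=1}^3f\big(\varepsilon^{-\delta/4}|\mathbf p_i-\mathbf p_{\mathbf b}|\big).$$

This cutoff, like all cutoffs below, is frozen at the base point $\mathbf q$. Derivatives act on it only through the line momenta.

**Lemma 3.4** *Up to negligible terms, $\partial_{\mathbf t}^2\Sigma^{(j)}_r(q)$ is a sum of contributions of the following form. The graph consists of two four-legged clusters with all internal scales above $\varepsilon^{1-\delta}$. They are joined by three lines of scales $\varepsilon=\varepsilon_1\ge\varepsilon_2\ge\varepsilon_3\ge\varepsilon^{1+\delta}$. The integrand carries a factor $\zeta_{\mathbf b}$ with $\mathbf b$ resonant.*

*Proof.* By (3.5), we may assume that $\varepsilon_*\ge\varepsilon^{1+\delta}$, and that some level $s$ with $\varepsilon^{1-\delta}\le2^s\le\bar\varepsilon:=\varepsilon^{1-2\delta}$ is tight. Work at the highest such level. Derivatives inside clusters cost $\lesssim\varepsilon^{-1+\delta}$.

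The proof of (3.5) gives the following rule: *a term is negligible if its first derivative can be routed at cost $\lesssim\varepsilon^{-1+c}$.* The rule remains valid after inserting a partition of unity with bounded overlaps, with a separate routing on each piece. A derivative of a cutoff of width $\eta\ge\varepsilon^{1/2}$ costs $1/\eta$.

*Three or more clusters.* Let $A_1\ni x_1$ and $A_2\ni x_2$ be the external clusters, and suppose $d$ lines join them directly. The rest of the graph has $6-2d$ legs. Hence it is connected, and $d\le1$.

Change the low lines of the tree so that $A_1$ and $A_2$ are each attached to the rest by a single tree line. This increases $W$ by at most a factor $\varepsilon^{-6n\delta}$. Before volume gains, the second derivative is then $\lesssim u\,\varepsilon^{-1-6n\delta}$.

If $d=0$, we apply (3.1) at $A_1$ and at $A_2$, in disjoint loop variables. The gain is $\bar\varepsilon^2l(\varepsilon)^2$, so the term is negligible.

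If $d=1$, let $\mathbf p$ be the momentum of the direct line, and let $\mathbf Q=\mathbf q\mp\mathbf p$ be the momentum transferred to the rest. Split the integral smoothly at $|\mathbf Q|\approx\varepsilon^{1/4}$. Where $|\mathbf Q|\gtrsim\varepsilon^{1/4}$, each external cluster gains $I_{C\bar\varepsilon}(\mathbf Q)$. We bound one of these factors by (3.2), and integrate the other over the direction of $\mathbf p$ using (3.1). The total gain is $\bar\varepsilon^{3/2}l(\varepsilon)$, which suffices.

Where $|\mathbf Q|\lesssim\varepsilon^{1/4}$, route the first derivative through the direct line. By (3.3), the cost is

$$\lesssim\varepsilon^{\alpha/4-1-\delta}+\varepsilon^{-1+\delta}\lesssim\varepsilon^{-1+\delta}.$$

*Two clusters.* It remains to show that the part carrying $1-\sum_{\mathbf b}\zeta_{\mathbf b}$ is negligible. Cut each of the three lines into sectors of diameter $\eta=\varepsilon^{1/4}$, with centres $\bar{\mathbf p}_i\in S$ and tangents $\mathbf t_i$. Let $\beta$ be the largest angle between the centres.

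If $\beta\ge\varepsilon^{\delta/2}$, write $\mathbf t=s_i\mathbf t_i+s_k\mathbf t_k$ with $|s_i|,|s_k|\lesssim1/\beta$. Send $s_i\mathbf t_i$ through line $i$ and $s_k\mathbf t_k$ through line $k$. Both lines are differentiated almost tangentially. By (3.3), the cost is

$$\lesssim\beta^{-1}(\eta^\alpha\varepsilon^{-1-\delta}+\varepsilon^{-1+\delta})\lesssim\varepsilon^{-1+\delta/2}.$$

If $\beta<\varepsilon^{\delta/2}$, then $\bar{\mathbf p}_i=\pm\bar{\mathbf p}_1+O(\varepsilon^{\delta/2})$. There are two cases.

- The signs are not all equal. Then $\mathbf q=\pm\bar{\mathbf p}_1+O(\varepsilon^{\delta/2})$, so $|\mathbf t\cdot\mathbf n(\bar{\mathbf p}_1)|\lesssim\varepsilon^{\alpha\delta/2}$. Routing through line 1 costs $\lesssim\varepsilon^{-1+\alpha\delta/2}$.
- All signs are equal. Then all three momenta lie within $O(\varepsilon^{\delta/2})$ of $\mathbf p_{\mathbf b}$ for a resonant $\mathbf b$, and $1-\sum\zeta_{\mathbf b}$ vanishes there. ∎

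### 3.4 Collinear Umklapp Terms

Fix a resonant $\mathbf b$, and let $X_{r,j}$ be the sum of its contributions in Lemma 3.4. Write $a=a_{\mathbf b}$, let $\mathbf n_{\mathbf b},\mathbf t_{\mathbf b}$ be the normal and tangent at $\mathbf p_{\mathbf b}$, and put $w=\mathbf t\cdot\mathbf n_{\mathbf b}$. Introduce coordinates

$$\mathbf p_i=\mathbf p_{\mathbf b}+\theta_i\mathbf t_{\mathbf b}+(y_i-\gamma(\theta_i))\,\mathbf n_{\mathbf b}$$

in which $S$ is $\{y=0\}$. The function $\gamma$ is convex, and by the definition of $\mathcal D_\lambda$,

$$\theta^2\lesssim\gamma(\theta)\lesssim\Lambda(|\theta|)\,\theta^2 .$$

Momentum conservation becomes

$$\theta_1+\theta_2+\theta_3=0,\qquad y_1+y_2+y_3=a+Z(\theta),\qquad Z(\theta)=\sum_i\gamma(\theta_i).$$

From now on $\theta$ ranges over a disc $|\theta|\le c_0$ in the plane $\sum\theta_i=0$. On the support of the three lines, $|a+Z|\lesssim\varepsilon$. Define

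$$B_j=\varepsilon^{-1}\big|\{\theta:|a+Z|\le C\varepsilon\}\big|,\qquad\varepsilon_a=\max(|a|,2^J),\qquad\mathcal L=\int\frac{d\theta}{Z+\varepsilon_a}.$$

We have $|\{Z\le x\}|\lesssim x$. By convexity, $\{Z\le x+h\}\subset(1+h/x)\{Z\le x\}$. Together these give $B_j\lesssim1$. Summing geometric series gives $\sum_{\varepsilon>\varepsilon_a}B_j\lesssim\mathcal L$. The upper bound on $\gamma$ gives

$$\mathcal L\ge c\int_{\sqrt{\varepsilon_a}}^{c_0}\frac{dx}{x\Lambda(x)}\ge\frac c{|\lambda|}\log\Lambda(\varepsilon_a)-C . \tag{3.8}$$

**Lemma 3.5** *We have $|X_{r,j}|\lesssim w^2B_j+\varepsilon^c$ and*

$$\sum_{\varepsilon\le\varepsilon_a}|X_{r,j}|\lesssim1+w^2\log\Lambda(\varepsilon_a). \tag{3.9}$$

*Proof.* All channel momenta of the two clusters are close to $\pm2\mathbf p_{\mathbf b}$. This vector stays away from $\Gamma^\#$, because the translates of $S$ are disjoint. So Lemma 3.3 applies. Let $Y$ be the product of the two factors $u_A\varepsilon_A^{1/4}$. Both $Y$ and $Y^{1/2}$ have bounded sums over all cluster scales.

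With lines 2 and 3 as loop lines, the majorants integrate to $\lesssim Y\varepsilon_2\varepsilon_3B_j$. Route the first derivative through line 1. If it falls on that line, route the second through line 2; otherwise use line 1 again, avoiding any line already differentiated. Each term is then

$$\lesssim Y B_j\,\varepsilon_3/\varepsilon . \tag{3.10}$$

This is summable over $\varepsilon_3\le\varepsilon_2\le\varepsilon$. A derivative on a cluster or a cutoff yields an extra factor $\varepsilon^c$. By (3.3), a derivative on one of the three lines yields an extra factor $|w|+\varepsilon^c$. This proves the first claim.

For (3.9), we may assume $\varepsilon_a=|a|$, since otherwise at most two scales occur. Put $\Lambda_a=\Lambda(|a|)$. There are $O(1+\log\Lambda_a)$ scales with $c|a|\Lambda_a^{-4}\le\varepsilon\le|a|$, and the first claim covers them.

Now let $\varepsilon<c|a|\Lambda_a^{-4}$. The support condition forces $Z\ge|a|/2$, and hence $\max|\theta_i|\gtrsim(|a|/\Lambda_a)^{1/2}$. Use sectors of diameter $\eta=\varepsilon^{1/2}$. Since $\sum\theta_i=0$, two centres have angle $\beta\gtrsim(|a|/\Lambda_a)^{1/2}$. Split the first derivative between these two lines, as in Lemma 3.4.

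Terms with some $\varepsilon_A<\varepsilon^{1/2}$ are negligible by (3.10), so we discard them. By (2.1) and (3.3), the first derivative costs $\lesssim\omega/\varepsilon_i$ on line $i$ and $\lesssim\omega/\varepsilon$ elsewhere, where

$$\omega=\Lambda(\varepsilon)\,(\Lambda_a\varepsilon/|a|)^{1/2}.$$

Route the second derivative through the highest of the three lines not yet differentiated. The total cost is $\lesssim\omega/(\varepsilon_2\varepsilon_3)$, so the term is $\lesssim Y\omega$.

Taking the geometric mean with (3.10) and summing gives $|X_{r,j}|\lesssim\omega^{1/2}+\varepsilon^c$. Since $\Lambda(\varepsilon)\le\Lambda_a(1+\log(|a|/\varepsilon))$, we have

$$\omega^{1/2}\lesssim\Lambda_a^{3/4}(\varepsilon/|a|)^{3/16}.$$

The sum of this over $\varepsilon<|a|\Lambda_a^{-4}$ is bounded. ∎

The sign enters through the next lemma.

**Lemma 3.6** $\displaystyle\sum_{\varepsilon>\varepsilon_a}X_{2,j}\ge c\,w^2\mathcal L-C$.

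*Proof.* The second-order skeletons with two vertices have bare lines. Their sum is

$$-\int\frac{d^3p\,d^3p'}{(2\pi)^6}\;\hat v(\mathbf p-\mathbf q)\big[2\hat v(\mathbf p-\mathbf q)-\hat v(\mathbf p'-\mathbf q)\big]\,C^J(p)\,C^J(p')\,C^J(p+p'-q).$$

Let $\varepsilon>\varepsilon_a$. On the support, $|\theta|\lesssim\varepsilon^{1/2}$, so $\zeta_{\mathbf b}=1$. The vertex factor is $\hat v(2\mathbf p_{\mathbf b})^2+O(\varepsilon^c)$. With $\nu=|\nabla e(\mathbf p_{\mathbf b})|$, we also have

$$e(\mathbf p_i)=\nu y_i(1+O(\varepsilon^c)),\qquad\mathbf t\cdot\nabla e(\mathbf p_i)=\nu w+O(\varepsilon^c).$$

After taking the two derivatives as in (3.10), replace these quantities by their leading terms. The error is negligible, because $f_j(z)/z$ is smooth on scale $2^j$.

Next, remove the infrared cutoff and the restriction $\varepsilon_3\ge\varepsilon^{1+\delta}$ from the resulting integral. The factor $\varepsilon_3/\varepsilon$ in (3.10) shows that this changes the sum over $j$ by $O(1)$.

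Put $h_j(z)=f(2^{-j}|z|)/z$, $z_1=ip_0-\nu y_1$, $z_2=ip_0'-\nu y_2$ and $\Psi=\nu(a+Z)$. The third line then has the argument $-\bar z_1-\bar z_2-\Psi$. With all three scales at most $2^j$, the integral over $z_1,z_2$ is

$$-\iint h_j(z_1)\,h_j(z_2)\,h_j(-\bar z_1-\bar z_2-\Psi)=M_j(\Psi),\qquad M_j:=h_j*h_j*\bar h_j ,$$

where the convolutions are in $\mathbb C=\mathbb R^2$. Let $\dot M_j=M_j-M_{j-1}$. The factor $\nu^2$ from the derivatives cancels the Jacobian, so

$$\sum_{\varepsilon>\varepsilon_a}X_{2,j}=\frac{\hat v(2\mathbf p_{\mathbf b})^2w^2}{(2\pi)^6}\int d\theta\sum_{\varepsilon_a<2^j\le2^{j_0}}\dot M_j''(\Psi)+O(1). \tag{3.11}$$

Here $\dot M_j(z)=2^j\dot M_0(2^{-j}z)$. The function $\dot M_0$ is supported in $|z|\le6$. It is $C^2$, as one sees by putting one derivative on each of the two highest lines. We claim that

$$\sum_{j\in\mathbb Z}\dot M_j''(\Psi)=\frac{2\pi^2}{\Psi}\qquad(\Psi\in\mathbb R\setminus\{0\}). \tag{3.12}$$

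The Fourier transform of $h_j$ is $2\pi/(i\xi)$ times a uniformly bounded factor that tends to $1$ as $j\to\infty$. The same holds for $\bar h_j$, with $\bar\xi$ in place of $\xi$. Thus $\partial_1^2M_j$ converges, as a tempered distribution, to the distribution $T$ with Fourier transform

$$-\xi_1^2\,(2\pi/i)^3\,\xi^{-1}|\xi|^{-2}.$$

It is homogeneous of degree $-1$ and satisfies $\Delta T=4\pi^2\partial_1^2(1/z)$. The distribution $\partial_1^2(\pi^2\bar z\log|z|^2)$ has the same two properties. Their difference is a harmonic polynomial of degree $-1$, hence zero. Away from the origin, the series $\sum\partial_1^2\dot M_j$ converges locally uniformly to $T$. Restricting to the real axis gives $(2\pi^2\Psi\log|\Psi|)''$, which proves (3.12).

The inner sum in (3.11) is always $O(1/\varepsilon_a)$, so the region $Z\le C\varepsilon_a$ contributes $O(1)$. Outside this region, $\Psi>6\varepsilon_a$ and $\Psi$ is comparable to $Z+\varepsilon_a$. There the inner sum equals $2\pi^2/\Psi+O(1)$. The lemma now follows from (3.7). ∎

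*Proof of Theorem 2.2.* Put $F^{(j)}=\sum_r\lambda^r\Sigma_r^{(j)}(0,\cdot)$. Only orders $r\ge2$ contribute for $j<0$. The upper bounds follow from (3.6) and Lemmas 3.4 and 3.5. For the lower bound, Lemmas 3.4–3.6 give

$$\partial_{\mathbf t}^2F^J(\mathbf q)\ge-C|\lambda|+\sum_{\mathbf b\text{ resonant}}w^2\lambda^2\Big(c\mathcal L-C|\lambda|\mathcal L-C\log\Lambda(\varepsilon_a)\Big).$$

By (3.8), $\log\Lambda(\varepsilon_a)\lesssim|\lambda|(\mathcal L+1)$. For small $|\lambda|$, each bracket is therefore at least $-C|\lambda|$. ∎

# 4. The Inversion Equation

We now prove Theorem 2.3.

### 4.1 Existence

Let $F\in C^2(\mathcal B,\mathbb R)$ be even and small in $C^{1,\alpha}$. Let $S_F$ be the zero set of $E+F$, and $P_F$ the radial projection onto it. Put

$$e_F=E+\chi\cdot(F\circ P_F).$$

Then $e_F$ has Fermi curve $S_F$, and $\|e_F-E\|_{1,\alpha}\lesssim\|F\|_{1,\alpha}$.

Fix a finite $J$, and define $\Phi(F)=F^J[e_F]$. Let $\Omega$ be the set of even $F\in C^2$ with the following properties:

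- $\|F\|_{1,\alpha}<\eta_1$, where $\eta_1$ is small enough to ensure $\|e_F-E\|_{1,\alpha}\le\eta_0$.
- $\|F\|_{C^2}<C_J+1$, where $C_J$ bounds $\|F^J[e]\|_{C^2}$ on $\mathcal D$.
- The curvature $\kappa$ of $S_F$ exceeds $\kappa_0/2$.
- $\sup_{s,h}\,(\varphi(s+h)-\varphi(s))/(h\Lambda(h))<\kappa_1$.

The set $\Omega$ is bounded and open, and contains $0$. On its closure, $e_F\in\mathcal D_\lambda$. By Theorem 2.1 and the Arzelà–Ascoli theorem, $\Phi$ is continuous and compact there.

Suppose that $F=\tau\Phi(F)$ with $F\in\overline\Omega$ and $0\le\tau\le1$. We show that $F\in\Omega$ if $|\lambda|$ is small, uniformly in $J$. Theorem 2.1 gives $\|F\|_{1,\alpha}\lesssim|\lambda|$ and $\|F\|_{C^2}\le C_J$, so the first two conditions hold. On $S_F$,

$$\kappa\,|\nabla(E+F)|=\partial_{\mathbf t}^2E+\partial_{\mathbf t}^2F . \tag{4.1}$$

As $\lambda\to0$, $S_F$ tends to $S_E$ in $C^1$. The lower bound in (2.3) therefore gives $\kappa\ge\kappa_0-o(1)$, which is the third condition.

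For the fourth, integrate (4.1) over an arc of length $h$. By (2.3), the scales $\min(h^2,1)\le2^j<1$ contribute $\lesssim\lambda^2h(1+\log^+\frac1h)$. For lower scales, integrate by parts:

$$\int\partial_{\mathbf t}^2F^{(j)}ds=\big[\mathbf t\cdot\nabla F^{(j)}\big]-\int\frac{d\mathbf t}{ds}\cdot\nabla F^{(j)}\,ds=O(\lambda^22^{j/2}).$$

Here we used that the total turning of a convex curve is $2\pi$. These scales sum to $O(\lambda^2h)$. Hence

$$\int\kappa\,ds\le h\Big(\tfrac12\kappa_1+C|\lambda|+C\lambda^2\log^+\tfrac1h\Big)\le\tfrac34\kappa_1h\Lambda(h).$$

So $F=\tau\Phi(F)$ has no solution on $\partial\Omega$. By the Leray–Schauder theorem, $\Phi$ has a fixed point $F_J\in\Omega$.

The $F_J$ are $O(|\lambda|)$ in $C^{1,\alpha}$. Along a subsequence $J\to-\infty$, they converge in $C^1$ to some $F$. The class $\mathcal D_\lambda$ is closed under $C^1$ convergence, so $e=e_F\in\mathcal D_\lambda$. By Theorem 2.1, $F=\sum_{r\le R}\lambda^r\Sigma_r[e](0,\cdot)$. Thus

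$$K^{(R)}=-\chi\cdot(F\circ P_e)=E-e,$$

which is (1.1). ∎

### 4.2 Uniqueness

Let $e,\tilde e\in\mathcal D$ solve (1.1). In polar coordinates $(\varrho,\vartheta)$, they have the form $e=E+\chi k(\vartheta)$ and $\tilde e=E+\chi\tilde k(\vartheta)$. Put $\Delta=\|k-\tilde k\|_\infty$. We show by induction on $r$ that

$$\|\tilde\Sigma_r-\Sigma_r\|_{C^{0,\tau_r}}\lesssim\Delta\qquad\text{for some }0<\tau_r\le\tfrac12 . \tag{4.2}$$

Let $\tau$ be the least exponent obtained at lower orders, with $\tau=\frac12$ at the start.

The radii of the two Fermi curves differ by a function $\rho(\vartheta)=O(\Delta)$. The map $\Theta(\varrho,\vartheta)=(\varrho+\chi\rho,\vartheta)$ is a bijection of $\mathcal B$ that takes $S_e$ to $S_{\tilde e}$. Its Jacobian is $\mathcal J=1+O(\Delta)$. Since $E\in C^2$, we have $|\tilde e\circ\Theta-e|\lesssim\Delta|e|$.

For a lower-order insertion, $\tilde\sigma\circ\Theta-\sigma$ is $O(\Delta)$ and vanishes on $\{0\}\times S_e$. Near that set it is the sum of $\tilde\Sigma\circ\Theta-\tilde\Sigma$, $\tilde\Sigma-\Sigma$, and a function of $\vartheta$ alone. The first two are $\tau$-Hölder in $(p_0,\varrho)$ with constant $O(\Delta)$, by Theorem 2.1 and (4.2). Hence $|\tilde\sigma\circ\Theta-\sigma|\lesssim\Delta\min(|z|^\tau,1)$.

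For a line of scale $\varepsilon_\ell$, it follows that

$$|\tilde g-g|\lesssim\Delta\varepsilon_\ell^{-2}\quad(\varepsilon_\ell\ge\Delta),\qquad\quad|\mathcal J\,\tilde g\circ\Theta-g|\lesssim\Delta\varepsilon_\ell^{\tau-2}\quad(\varepsilon_\ell\le1). \tag{4.3}$$

For one-vertex graphs with insertions, change variables by $\Theta$. The lines then differ by the integrable amount $O(\Delta\min(|z|^{\tau-2},|z|^{-2}))$. For a bare line, the two Fermi seas differ by an area $O(\Delta)$. These graphs therefore satisfy (4.2). For the other skeletons we use the third bound in (3.4).

*Terms with $\varepsilon_*<\Delta$.* Bound the two values separately. A derivative routed around the lowest line costs at most $1/\varepsilon_{**}$. So each value has $C^{0,1/2}$ norm $\lesssim l(\varepsilon_{**})\,u\,\varepsilon_{**}^{1/2}\varepsilon_*$. The sum over all these assignments is $O(\Delta)$.

*Terms with $\varepsilon_*\ge\Delta$.* Both sets of lines have the same majorants. Telescope the difference, one line at a time. If $\varepsilon_*=1$, or if the changed line is not the lowest, (4.3) costs $\lesssim\Delta/\varepsilon_{**}$.

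Otherwise, take the lowest line as a loop line, and let $H(p)$ be the rest of the graph. Then

$$\int(\tilde g-g)H=\int\tilde g\,(H-H\circ\Theta^{-1})+\int(\mathcal J\,\tilde g\circ\Theta-g)H .$$

The first term costs $\Delta/\varepsilon_{**}$, and the second costs $\Delta\varepsilon_*^{\tau-1}$. In every case the telescoped term is $\lesssim\Delta\,l(\varepsilon_*)\,u\,\varepsilon_*^\tau$.

Its gradient, routed around the changed line, is $\lesssim\Delta u/\varepsilon_*$. By interpolation, its $C^{0,\tau/4}$ norm is $\lesssim\Delta\,l(\varepsilon_*)\,u\,\varepsilon_*^{\tau/2}$, which is summable. This proves (4.2).

Finally, $k=\sum_r\lambda^r\Sigma_r(0,P_e\,\cdot)$, and likewise for $\tilde k$. By (4.2) and Theorem 2.1, $\Delta\le C|\lambda|\Delta$. Hence $\Delta=0$ for small $|\lambda|$. ∎

# 5. Summary

For symmetric, strictly convex Fermi curves and interactions satisfying (U), Fermi surface renormalization can be carried out at zero temperature, to every finite order, without a filling restriction. In the Hubbard model, the range of densities grows from $n<0.369$ to all $0<n<2$ with $n\ne1$.

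The proof requires no $C^2$ bound on the counterterm. It uses a lower bound on the curvature, which umklapp scattering preserves, together with a logarithmic upper bound on its averages.

The theorem concerns instantaneous interactions and fixed order $R$. The constant $\lambda_R$ is not claimed to be uniform in $R$ or in the distance to half filling. We do not treat curves whose curvature changes sign, or the Van Hove case studied in [FS].
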